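\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cp}{\mathbb P^1}
\newcommand{\bM}{\bar M}
\DeclareMathOperator{\Res}{Res}
\let\sminus\smallsetminus
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{Totally ramified values of Gauss maps via plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the totally ramified values of the Gauss map of a complete
minimal surface in $\R^3$ of finite total curvature can have total weight
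greater than $5/2$. We construct a surface of genus zero with two omitted
values and weight $8/3$, of the least possible degree, and we prove that an
embedded surface of genus two has weight~$3$.
\end{abstract}

\keywords{Minimal surface, Gauss map, totally ramified value, Shabat
polynomial, period problem}

\subjclass[2020]{Primary: 53A10; Secondary: 30D35, 14H57}

\maketitle

\section{Introduction}\label{S.intro}

\subsection{Motivation and principal results}\label{results}
By a \emph{minimal surface} we mean a conformal minimal immersion
$X\colon M\to\R^3$ of a connected Riemann surface whose image does not lie
in a plane. As in~\cite{KKM}, a minimal surface is called \emph{algebraic}
if it is complete and has finite total curvature. In this case $M$ is a
compact Riemann surface~$\bM$ with finitely many points, the \emph{ends},
removed, and the Gauss map $g\colon M\to\Cp$ extends to a meromorphic
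function on~$\bM$. The degree~$d$ of this function is called the
\emph{degree} of the surface; the total curvature is $-4\pi d$.

For $a\in\Cp$, let $m(a)$ be the least multiplicity of~$g$ at a point
of~$M$ over~$a$, and let $m(a)=\infty$ if the value~$a$ is omitted. The
value~$a$ is \emph{totally ramified} if $m(a)\ge2$. The \emph{weight}, or
\emph{totally ramified value number}, of the surface is
$$
\nu=\sum_{a\in\Cp}\Bigl(1-\frac1{m(a)}\Bigr).
$$
It bounds from above the number~$D$ of omitted values.

R.~Osserman~\cite{Osserman} proved that $D\le3$ for algebraic minimal
surfaces, and it is a classical problem whether $D=3$ can occur. The weight
is the quantity that value distribution theory estimates. H.~Fujimoto
proved that $D\le4$ \cite{Fujimoto1} and even $\nu\le4$ \cite{Fujimoto2}
for all complete minimal surfaces, and both bounds are sharp in that class.
For algebraic surfaces, Y.~Kawakami, R.~Kobayashi, and
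R.~Miyaoka~\cite{KKM} showed that $\nu<4$. The bound $\nu\le2$, which one
might expect by analogy, fails: Kawakami~\cite{Kawakami} noticed that a
surface of Miyaoka and K.~Sato~\cite{MS} has $\nu=5/2$. Another surface of
weight $5/2$ was found by Kawakami and M.~Watanabe~\cite{KW}, and one with
$D=1$ is due to J.~Matsumoto (preprint, cited from memory). We know of no
larger value in the literature.

Thus, the following question has remained open since~\cite{Kawakami}
and~\cite{KKM}; see~\cite{KW} for a recent account. \emph{Is $\nu\le5/2$
for all algebraic minimal surfaces?} A positive answer, or just the
inequality $\nu<3$, would solve Osserman's problem. We show that the answer
is negative, already in genus zero.

\begin{theorem}\label{th.main}
There is an algebraic minimal surface of genus~$0$ and degree~$6$, with six
ends, whose Gauss map omits two values and takes a third value with
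multiplicity~$3$ only. Its weight is $\nu=8/3$.
\end{theorem}

The degree in this statement cannot be lowered.

\begin{theorem}\label{th.degree}
If an algebraic minimal surface has genus~$0$ and degree $d\le5$, and its
Gauss map omits two values, then $\nu\le5/2$.
\end{theorem}

In genus zero one always has $\nu<3$, see~\eqref{eq.nu} below. In higher
genus this inequality fails, even for embedded surfaces.

\begin{theorem}\label{th.three}
There are algebraic minimal surfaces of genus~$2$ and degree~$4$ whose
Gauss maps have five totally ramified values, namely\/{\rm:}
\begin{enumerate}
\item\label{three.embedded}
an embedded surface with three ends, $D=1$, and $\nu=3${\rm;}
\item\label{three.onto}
a surface with one end, $D=0$, and $\nu=5/2$.
\end{enumerate}
\end{theorem}

In particular, \emph{no universal upper bound on the weight can rule out
three omitted values}.

The surface in Theorem~\ref{th.main} appears to be new; it is written out
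in~\eqref{eq.explicit}. The surfaces in Theorem~\ref{th.three} are not new.
The first is the Costa--Hoffman--Meeks surface of genus two~\cite{HM}, and
the second is the Chen--Gackstatter surface with threefold symmetry,
see~\cite{Karcher}. What seems to have been overlooked is the ramification
of their Gauss maps. The three examples are summarized in the table.

\begin{center}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|c|}
\hline
$D$&genus&ends&degree&multiplicities $m(a)\ge2$&$\nu$\\
\hline
$2$&$0$&$6$&$6$&$\infty,\ \infty,\ 3$&$8/3$\\
$1$&$2$&$3$&$4$&$\infty,\ 2,\ 2,\ 2,\ 2$&$3$\\
$0$&$2$&$1$&$4$&$2,\ 2,\ 2,\ 2,\ 2$&$5/2$\\
\hline
\end{tabular}
\medskip
\end{center}

We do not determine the supremum of~$\nu$, which is now known to lie
between~$3$ and~$4$, and we do not solve Osserman's problem.

\subsection{Other results and tools}\label{tools}
To make the weight large, one has to concentrate the ramification of~$g$
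over very few values. We therefore build~$g$ from the Shabat polynomial of
a plane tree. Any tree with $\delta\ge2$ edges gives Weierstra\ss{} data of
weight $3-1/\delta$, see Proposition~\ref{tree.data}. However, such data
are rigid, so that there are no moduli left with which to close the
periods.

Two devices take the place of the moduli. First, we allow half-integral
exponents at the vertices of the tree. This leads to a double covering, on
which the residues at those vertices vanish by parity. Second, we do not
fix the Euclidean space $\R^3\subset\C^3$ in advance, but choose it to
contain the periods (Proposition~\ref{criterion}). This is the classical
Goursat transformation~\cite{Goursat}, of which the L\'opez--Ros
deformation~\cite{LR} is a special case. For the path with three edges,
the whole period problem then reduces to one inequality.

Passing to coverings, we also obtain surfaces of weight $8/3$ in every
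genus and surfaces of weight~$3$ in every genus $\ge2$, see
Theorem~\ref{th.covers}.

\subsection{Contents of the paper}\label{contents}
Section~\ref{S.data} recalls the Weierstra\ss{} representation and puts the
period condition in a M\"obius invariant form. In Section~\ref{S.trees},
Weierstra\ss{} data are attached to plane trees and their weights are
found. The periods are computed in Section~\ref{S.periods}, and
Theorems~\ref{th.main}--\ref{th.three} are proved in
Section~\ref{S.construction}. Section~\ref{S.applications} treats coverings
and lists what remains open.

\section{Weierstra\ss{} data}\label{S.data}

\subsection{The Weierstra\ss{} representation}\label{Weierstrass}
Let $V=\C^3$, equipped with the quadratic form
$$
Q(x_0,x_1,x_2)=x_1^2-x_0x_2.
$$
Its isotropic lines form the conic $\{(1:s:s^2)\mid s\in\Cp\}$. The symbol
$\C^3$ is reserved for the space with the standard sum of squares. The map
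$$
L_0\colon V\to\C^3,\qquad
(x_0,x_1,x_2)\mapsto\Bigl(\frac{x_0-x_2}2,\ \frac{i(x_0+x_2)}2,\ x_1\Bigr),
$$
is an isometry. The order of a vector valued meromorphic form at a point is
the least of the orders of its components. We use two standard facts,
see~\cite[\S\S\,8, 9]{Osserman.book}.
\begin{enumerate}
\item\label{W.direct}
Let $X\colon M\to\R^3$ be an algebraic minimal surface with Gauss map~$g$.
Then $\Phi=2\partial X$ extends to a meromorphic form on~$\bM$. It has
neither zeros nor poles on~$M$, it has a pole of order at least~$2$ at each
end, and its periods are purely imaginary. One has
$\Phi=L_0(\omega,g\omega,g^2\omega)$ for a meromorphic $1$-form~$\omega$.
\item\label{W.converse}
Conversely, let $g$ be a nonconstant meromorphic function and $\omega$ a
meromorphic $1$-form on a compact Riemann surface~$\bM$. Assume that
$\Phi=L_0(\omega,g\omega,g^2\omega)$ has no zeros and that its periods on
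the complement~$M$ of its poles are purely imaginary. Then
$X=\operatorname{Re}\int\Phi$ is an algebraic minimal surface defined
on~$M$, with Gauss map~$g$.
\end{enumerate}

\subsection{The period condition}\label{period.condition}
It is convenient to separate the periods from the other requirements.

\begin{definition}
A \emph{Weierstra\ss{} pair} on a compact Riemann surface~$\bM$ consists of
a nonconstant meromorphic function~$g$ and a meromorphic $1$-form~$\omega$
such that the $V$-valued form
$$
\Psi=(\omega,\ g\omega,\ g^2\omega)
$$
has no zeros. The poles of~$\Psi$ are the \emph{ends} of the pair, and $M$
is their complement. The numbers $m(a)$ and~$\nu$ are defined as
in~\ref{results}. The \emph{period space} $\Pi\subset V$ is the real span
of the vectors $\frac1{2\pi i}\oint_\gamma\Psi$, where $\gamma$ runs over
the cycles in~$M$. The pair is \emph{positive} if $Q(v)$ is real and
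positive for all $v\in\Pi\sminus0$.
\end{definition}

\begin{proposition}\label{criterion}
\begin{enumerate}
\item\label{crit.direct}
If $(g,\omega)$ is a positive Weierstra\ss{} pair, then there is an
algebraic minimal surface $M\to\R^3$ with Gauss map $T\circ g$ for some
M\"obius transformation~$T$.
\item\label{crit.converse}
If $g$ is the Gauss map of an algebraic minimal surface and $T$ is any
M\"obius transformation, then $T\circ g$ belongs to a positive
Weierstra\ss{} pair with the same ends, all poles of~$\Psi$ having order at
least~$2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{crit.direct}
By polarization, the bilinear form associated with~$Q$ is real on~$\Pi$,
and it is positive definite there. An orthonormal basis of~$\Pi$ is
linearly independent over~$\C$ and spans a nondegenerate subspace of~$V$;
hence it extends to an orthonormal basis of~$V$. This gives an isometry
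$L\colon V\to\C^3$ with $L(\Pi)\subset\R^3$. The form $\Phi=L\Psi$ has no
zeros, has the same poles as~$\Psi$, and has purely imaginary periods. The
isometry $L_0^{-1}L$ of~$V$ preserves the isotropic conic and acts on its
parameter~$s$ by a M\"obius transformation~$T$. Therefore,
$L_0^{-1}\Phi$ is proportional to $(1,T\circ g,(T\circ g)^2)$, and
\ref{Weierstrass}\eqref{W.converse} applies.

\eqref{crit.converse}
The symmetric square of a matrix in $SL_2(\C)$ representing~$T$ is an
isometry~$S$ of~$V$ inducing~$T$ on the conic. Take $\Psi=SL_0^{-1}\Phi$,
with $\Phi$ as in~\ref{Weierstrass}\eqref{W.direct}. Then
$\Pi\subset SL_0^{-1}(\R^3)$, and $Q$ is positive definite on the latter
space.
\end{proof}

Clearly, replacing~$g$ with $T\circ g$ changes neither the degree nor the
collection of multiplicities~$m(a)$.

\subsection{Counts in genus zero}\label{counts}
The following estimates are well known, cf.~\cite{Osserman}
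and~\cite{KKM}. Consider a Weierstra\ss{} pair on $\bM=\Cp$ with
$\deg g=d$, and assume that $\Psi$ has $n$ poles, of orders $\mu_p\ge2$.
The divisor of~$\omega$ is twice the polar divisor of~$g$ minus
$\sum\mu_pp$. Hence,
\begin{equation}
\sum\mu_p=2d+2,\qquad\text{so that}\qquad n\le d+1.\label{eq.ends}
\end{equation}
By the Riemann--Hurwitz formula, any $l$ distinct values satisfy
\begin{equation}
\#\{p\in\bM\mid g(p)\in\{a_1,\ldots,a_l\}\}\ge(l-2)d+2,\label{eq.RH}
\end{equation}
with equality if and only if $g$ has no other critical values. The left
hand side is at most $n+\sum d/m(a_j)$. Taking for~$a_j$ all totally
ramified values, we get
\begin{equation}
\nu\le2+\frac{n-2}d\le3-\frac1d.\label{eq.nu}
\end{equation}

\section{Plane trees}\label{S.trees}

\subsection{Shabat polynomials}\label{Shabat}
A \emph{Shabat polynomial} is a polynomial $A\in\C[u]$ with at most two
finite critical values, which we normalize to be $0$ and~$4$. If
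$\deg A=\delta$, then $A^{-1}[0,4]$ is a plane tree with $\delta$~edges,
and every plane tree arises in this way, see~\cite[Chapter~2]{LZ}. Put
$B=A-4$. The $\delta+1$ vertices of the tree are the roots of~$AB$, and the
valency of a vertex is its multiplicity as a root. We need two explicit
examples: the polynomials
$$
u^3-3u+2\qquad\text{and}\qquad16u^2(1-u^2),
$$
whose trees are the path $[-2,2]$ with three edges and the path $[-1,1]$
with four edges, respectively.

\subsection{Marked trees}\label{marked}
A \emph{marking} of the tree of~$A$ assigns to each vertex~$v$ a number
$\mu_v\in\frac12\Z$, $\mu_v\ge\frac32$, so that $\sum\mu_v=2\delta+2$. Let
$\bM$ be the compact Riemann surface of the function
$$
\rho=\prod_v(u-v)^{-\mu_v}.
$$
It is the $u$-line if all marks are integers. Otherwise, it is the double
covering of the $u$-line ramified at the vertices with $\mu_v\notin\Z$.

\begin{proposition}\label{tree.data}
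For a marked tree with $\delta\ge2$ edges, $g=A/B$ and
$\omega=B^2\rho\,du$ form a Weierstra\ss{} pair on~$\bM$, whose ends are
the points over the vertices. One has $m(0)=m(\infty)=\infty$,
$m(1)=\delta$, and $m(a)=1$ for all other~$a$. Thus, $\nu=3-1/\delta$.
\end{proposition}

\begin{proof}
We have $\Psi=(B^2,AB,A^2)\rho\,du$, where $A$ and~$B$ are coprime. Over a
vertex~$v$, this form has a pole of order $\mu_v$ if $\mu_v\in\Z$, and of
order $2\mu_v-1$ otherwise. Over the other finite points it has order zero.
Over $u=\infty$ the covering is unramified and each component is asymptotic
to a nonzero multiple of $u^{-2}du$, so that the order is zero again.

The zeros and poles of~$g$ are ends. The function $g-1=4/B$ vanishes over
$u=\infty$ only, with multiplicity~$\delta$. The preimages of any other
value lie over finite points that are not vertices. There, neither~$A$ nor
the covering is ramified.
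\end{proof}

\subsection{The path with three edges}\label{path3}
Take
$$
A=(u-1)^2(u+2),\qquad B=(u+1)^2(u-2),
$$
and mark the vertices $-2$, $-1$, $1$, $2$ with $2$, $\frac52$, $\frac32$,
$2$, respectively. Then $\bM$ is a sphere with a coordinate~$t$ such that
$t^2=(u-1)/(u+1)$. Substituting $u=(1+t^2)/(1-t^2)$, one gets
\begin{equation}
g=\frac{t^4(3-t^2)}{3t^2-1},\qquad g-1=\frac{(1-t^2)^3}{3t^2-1}.
\label{eq.g}
\end{equation}
After division by a real constant, the form $\Psi$ becomes
\begin{equation}
\Psi=\biggl(\frac{dt}{t^2(t^2-3)^2},\
 \frac{t^2\,dt}{(3-t^2)(3t^2-1)},\
 \frac{t^6\,dt}{(3t^2-1)^2}\biggr).\label{eq.Psi}
\end{equation}
The ends are $t=0$, $\pm\sqrt3$ (the zeros of~$g$) and $t=\infty$,
$\pm1/\sqrt3$ (the poles of~$g$). The conclusions of
Proposition~\ref{tree.data} can also be read directly from these formulas.

\subsection{The path with four edges}\label{path4}
For the second tree we use a triple covering instead of a double one. Let
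$C$ be the compact Riemann surface
$$
w^3=z^2(1-z^2).
$$
It covers the $z$-line with total ramification at four points $P_0$,
$P_{\pm1}$, $P_\infty$, which lie over $z=0$, $\pm1$, $\infty$. Hence, $C$
has genus~$2$. Consider two pairs on~$C$, given by
\begin{alignat}2
g'&=w,&\qquad\Psi'&=\Bigl(\frac1{g'},\ 1,\ g'\Bigr)\frac{dz}{1-z^2},
 \label{eq.first}\\
g''&=\frac w{1-z^2},&\Psi''&=\Bigl(\frac1{g''},\ 1,\ g''\Bigr)\,dz.
 \label{eq.second}
\end{alignat}
The orders of these functions and forms are shown in
Table~\ref{table.orders}. At all other points of~$C$ the orders are zero.

\begin{table}[ht]
\caption{Orders at the ramification points of~$C$}\label{table.orders}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$dz$&$1-z^2$&$g'=w$&$g''$&$\Psi'$&$\Psi''$\\
\hline
$P_0$&$2$&$0$&$2$&$2$&$(0,2,4)$&$(0,2,4)$\\
$P_{\pm1}$&$2$&$3$&$1$&$-2$&$(-2,-1,0)$&$(4,2,0)$\\
$P_\infty$&$-4$&$-6$&$-4$&$2$&$(6,2,-2)$&$(-6,-4,-2)$\\
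\hline
\end{tabular}
\end{table}

\begin{proposition}\label{C.weights}
Both \eqref{eq.first} and~\eqref{eq.second} are Weierstra\ss{} pairs of
degree~$4$ with exactly five totally ramified values. The first pair has
the ends $P_{\pm1}$, $P_\infty$, one omitted value, and $\nu=3$. The second
pair has the only end~$P_\infty$, no omitted values, and $\nu=5/2$.
\end{proposition}

\begin{proof}
The degrees, the ends, and the absence of zeros of $\Psi'$ and~$\Psi''$ are
seen from the table. Note that $z$ is a local coordinate at each point
where $g'$ (or, equivalently,~$g''$) is finite and nonzero.

The only pole of~$g'$ is an end, so that $m(\infty)=\infty$. Its only zero
that is not an end is~$P_0$, so that $m(0)=2$. Further,
$$
(g')^3-\tfrac14=-\bigl(z^2-\tfrac12\bigr)^2.
$$
Hence, each of the three cube roots of~$\frac14$ is taken at two points
of~$M$, each time with multiplicity~$2$. The critical values of
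$z^2(1-z^2)$ are $0$, $\frac14$, and~$\infty$; therefore, $m(a)=1$ for all
remaining~$a$. Thus, $\nu=1+4\cdot\frac12=3$.

For~$g''$, the table gives $m(0)=m(\infty)=2$, and
$$
(g'')^3=\frac{z^2}{(1-z^2)^2},\qquad
(g'')^3+\tfrac14=\frac{(1+z^2)^2}{4(1-z^2)^2}.
$$
The six critical points of this function of~$z$ are $0$, $\infty$, $\pm1$,
$\pm i$. Hence, $m(a)=2$ for the three cube roots of~$-\frac14$, and
$m(a)=1$ for all remaining~$a$. Thus, $\nu=5\cdot\frac12$.
\end{proof}

\section{The periods}\label{S.periods}

\subsection{The rational pair}\label{periods3}
In genus zero, the period space is spanned by the residues.

\begin{proposition}\label{positive3}
The pair \eqref{eq.g}, \eqref{eq.Psi} is positive.
\end{proposition}

\begin{proof}
Each component of~$\Psi$ is an even function times~$dt$. Hence,
$\Res_{-p}\Psi=-\Res_p\Psi$ for all~$p$. In particular, the residues at~$0$
and~$\infty$ vanish, and $\Pi$ is spanned by the residues at $\sqrt3$ and
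$1/\sqrt3$.

At $t=\sqrt3$, the function $t^{-2}(t+\sqrt3)^{-2}$ has the value $1/36$
and the logarithmic derivative $-\sqrt3$. At $t=1/\sqrt3$, the function
$\frac19t^6(t+1/\sqrt3)^{-2}$ has the value $1/324$ and the logarithmic
derivative $5\sqrt3$. This takes care of the two double poles, and one
finds
\begin{align*}
\Res_{\sqrt3}\Psi&=\Bigl(-\frac{\sqrt3}{36},\ -\frac{\sqrt3}{16},\ 0\Bigr)
 =-\frac{\sqrt3}{144}\,(4,9,0),\\
\Res_{1/\sqrt3}\Psi&=\Bigl(0,\ \frac{\sqrt3}{48},\ \frac{5\sqrt3}{324}\Bigr)
 =\frac{\sqrt3}{1296}\,(0,27,20).
\end{align*}
For real $x$, $y$, we have
$$
Q\bigl(x(4,9,0)+y(0,27,20)\bigr)=(9x+27y)^2-80xy=81x^2+406xy+729y^2.
$$
This form is positive definite, since $203^2<243^2=81\cdot729$.
\end{proof}

\subsection{The pairs of genus two}\label{periods4}
The periods on~$C$ are computed on the pull-back of the tree.

\begin{lemma}\label{graph.periods}
Let $a(z)$ and $b(z)$ be even rational functions which are positive on
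$(0,1)$, and assume that the forms $\alpha=a\,dz/w$ and $\beta=b\,w\,dz$
are holomorphic on $C\sminus P_\infty$. Then there are real numbers
$I,J>0$ such that, for each cycle~$\gamma$ in $C\sminus P_\infty$,
$$
\oint_\gamma\alpha=\bar c\,I\quad\text{and}\quad\oint_\gamma\beta=c\,J
\qquad\text{for some $c=c(\gamma)\in\C$.}
$$
\end{lemma}

\begin{proof}
The segment $[-1,1]$ contains all finite branch points. Hence, a
deformation retraction of the $z$-plane onto this segment lifts to a
deformation retraction of $C\sminus P_\infty$ onto its pull-back~$\Gamma$.
Let $\zeta=e^{2\pi i/3}$, and let $w_0\ge0$ be the real cube root of
$z^2(1-z^2)$ on $[-1,1]$. The graph~$\Gamma$ consists of six arcs
$e_j^\pm$, $j\in\Z/3$, given by $w=\zeta^jw_0$, $\pm z\in[0,1]$. Orient
them by increasing~$z$ and put
$$
I=\int_0^1\frac{a\,dz}{w_0},\qquad J=\int_0^1b\,w_0\,dz.
$$
These integrals converge, as the forms are holomorphic near~$\Gamma$, and
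they are positive. Since $a$, $b$, and~$w_0$ are even, the integrals
of~$\alpha$ and~$\beta$ over~$e_j^\pm$ are $\zeta^{-j}I$ and $\zeta^jJ$.
Any cycle is homologous to an integral combination
$\sum(n_j^+e_j^++n_j^-e_j^-)$, and one can take
$c=\sum(n_j^++n_j^-)\zeta^j$.
\end{proof}

\begin{proposition}\label{positive4}
The pairs \eqref{eq.first} and~\eqref{eq.second} are positive.
\end{proposition}

\begin{proof}
The last component of both $\Psi'$ and~$\Psi''$ is $\beta=w\,dz/(1-z^2)$.
The first component of~$\Psi''$ is $\alpha''=(1-z^2)\,dz/w$. The first
component of~$\Psi'$ differs from $\alpha'=dz/2w$ by an exact form: using
$3\,dw/w=2\,dz/z-2z\,dz/(1-z^2)$, one checks that
$$
\frac{dz}{w(1-z^2)}=\frac{dz}{2w}+\frac32\,d\Bigl(\frac zw\Bigr).
$$
By Table~\ref{table.orders}, the forms $\alpha'$, $\alpha''$, and~$\beta$
are holomorphic on $C\sminus P_\infty$, so that
Lemma~\ref{graph.periods} applies. The middle components are
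$\frac12\,d\log\frac{1+z}{1-z}$ and~$dz$, and their periods are purely
imaginary. Hence, in each of the two cases there are $I,J>0$ such that
$\Pi$ is contained in the real vector space
$$
\Bigl\{\Bigl(\frac{\bar c\,I}{2\pi i},\ y,\ \frac{c\,J}{2\pi i}\Bigr)
 \Bigm|c\in\C,\ y\in\R\Bigr\}.
$$
On this space, $Q=y^2+IJ\,|c|^2/4\pi^2$ is positive definite.
\end{proof}

\section{The construction}\label{S.construction}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
By Proposition~\ref{tree.data}, the pair described in~\ref{path3} has
$m(0)=m(\infty)=\infty$, $m(1)=3$, and $\nu=8/3$. It has genus~$0$,
degree~$6$, and six ends. It is positive by Proposition~\ref{positive3},
and Proposition~\ref{criterion}\eqref{crit.direct} gives the surface.
\qed

\begin{remark}
The vectors $(6,27,10)$, $(3,0,-5)$, and $(27,10,45)$ form an orthogonal
basis of~$V$, and the first two span~$\Pi$. This basis leads to the
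explicit immersion
\begin{equation}
X=\operatorname{Re}\int\biggl(\frac{27g-5-3g^2}{\sqrt{669}},\
 \frac{5-3g^2}{2\sqrt{15}},\
 \frac{20g-45-27g^2}{2i\sqrt{1115}}\biggr)\frac{dt}{t^2(t^2-3)^2},
\label{eq.explicit}
\end{equation}
with $g$ as in~\eqref{eq.g}. The first two components of the integrand have
real residues, and the third has none.
\end{remark}

\subsection{Proof of Theorem~\ref{th.degree}}\label{proof.degree}
Assume that $\nu>5/2$. By~\eqref{eq.nu}, one has $\nu<3$. Each totally
ramified value contributes at least~$\frac12$ to~$\nu$. Hence, besides the
two omitted values, there is exactly one totally ramified value, and its
multiplicity~$m$ satisfies $3\le m<\infty$. By
Proposition~\ref{criterion}\eqref{crit.converse}, there is a positive pair
$(g,\omega)$ for which the omitted values are $0$ and~$\infty$, the third
value is~$1$, and all poles of~$\Psi$ have order at least~$2$.

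Since $d<2m$, there is exactly one point of~$M$ over~$1$. Choose a
coordinate~$u$ so that this point is $u=\infty$. The preimage of
$\{0,1,\infty\}$ in~$\bM$ has at most $n+1$ points. Comparing
\eqref{eq.ends} and~\eqref{eq.RH}, we conclude that
\begin{enumerate}
\item $n=d+1$ and all poles of~$\Psi$ are double;
\item all ends lie over $\{0,1,\infty\}$;
\item $g$ has no critical values other than $0$, $1$, and~$\infty$.
\end{enumerate}
Write $g=A/B$, where now $A$ and~$B$ are coprime monic polynomials of
degree~$d$. The difference $H=A-B$ has degree $d-m$. Let $R$ be the monic
polynomial of degree $d+1$ whose roots are the ends, that is, the distinct
roots of $ABH$. Comparing the divisors, one gets
\begin{equation}
\Psi=\kappa\,(B^2,\ AB,\ A^2)\,\frac{du}{R^2},\qquad\kappa\in\C^*.
\label{eq.double}
\end{equation}

Let $f=A/H=g/(g-1)$. This function has a pole of order~$m$ at $u=\infty$
and no critical values other than $0$, $1$, and~$\infty$. The Wronskian
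$$
W=A'H-AH'=B'H-BH'
$$
is divisible by $ABH/R$, and both polynomials have degree $2d-m-1$. Hence,
they are proportional. It follows that $f'/f=W/AH$ and $f'/(f-1)=W/BH$ are
constant multiples of $B/R$ and $A/R$, respectively. Thus, up to nonzero
constant factors, the first and the last components of~$\Psi$ are
\begin{equation}
\Bigl(\frac{f'}f\Bigr)^2du\qquad\text{and}\qquad
\Bigl(\frac{f'}{f-1}\Bigr)^2du.\label{eq.outer}
\end{equation}

Let $p$ be an end at which $g$ is ramified. The pole of~$\Psi$ at~$p$ is
double, whereas the line $(1:g:g^2)$ is constant modulo $(u-p)^2$.
Therefore, $\Res_p\Psi$ is an isotropic vector. Since the pair is positive,
$\Res_p\Psi=0$.

Now, let $p$ be a finite zero or pole of~$f'$. Then, for $F=f$ or $F=f-1$,
$$
F=a(u-p)^k\bigl(1+b(u-p)+\cdots\bigr),\qquad a\ne0,
$$
where $k\ge2$ or $k\le-1$. The residue of $(F'/F)^2du$ at~$p$ is $2kb$. If
$|k|\ge2$, then $p$ is an end at which $g$ is ramified, and $b=0$ in view
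of~\eqref{eq.outer}. Hence, $(k+1)b=0$ in all cases, and
$f'=ak(u-p)^{k-1}\bigl(1+O((u-p)^2)\bigr)$. Denoting by $n_p=k-1$ the order
of~$f'$ at~$p$, we obtain
$$
\frac{f''}{f'}=\frac{n_p}{u-p}+O(u-p).
$$
At infinity, $f''/f'=(m-1)/u+O(u^{-2})$. The residue theorem, applied to
the forms $(f''/f')\,du$ and $u(f''/f')^2du$, gives
\begin{equation}
\sum_pn_p=m-1,\qquad\sum_pn_p^2=(m-1)^2.\label{eq.sums}
\end{equation}

Assume that $f$ has a finite pole. Then $m\le d-1\le4$. At this pole
$n_p\le-2$, so that the positive~$n_p$ add up to at least $m+1$. Hence,
$(m-1)^2\ge(m+1)+4$. This is possible only if $m=4$ and equality holds,
which means that $d=5$ and $f'$ has five simple zeros. These zeros are
double points of the fibers $f^{-1}(0)$ and $f^{-1}(1)$. However, a fiber
of degree~$5$ has at most two double points, and we have a contradiction.

Thus, $f$ is a polynomial and $d=m\ge3$. All $n_p$ are positive, and
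\eqref{eq.sums} implies that $f'$ has a single zero. After an affine change
of~$u$ and, if necessary, interchanging $A$ and~$B$, we have $A=u^d$,
$B=u^d-1$, and $R=uB$. By~\eqref{eq.double}, the residue of~$\Psi$ at a
$d$-th root of unity~$\xi$ has the form $(0,\kappa/d\xi,*)$, and the value
of~$Q$ on this vector is $\kappa^2/d^2\xi^2$. Since $d\ge3$, these numbers
cannot all be positive. This contradiction completes the proof.
\qed

\subsection{Proof of Theorem~\ref{th.three}}\label{proof.three}
By Propositions~\ref{positive4} and~\ref{criterion}\eqref{crit.direct}, the
pairs \eqref{eq.first} and~\eqref{eq.second} define algebraic minimal
surfaces. Their invariants are given by Proposition~\ref{C.weights}. This
proves everything except embeddedness in~\eqref{three.embedded}.

For the latter, we use the theorem of D.~Hoffman and
W.~H.~Meeks~\cite{HM}: for each $k\ge1$ there is a constant $c>0$ such that
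the data $g=c/w$, $\omega=(z/w)^kdz$ on the curve
$$
w^{k+1}=z^k(z^2-1),
$$
punctured over $z=\pm1$ and~$\infty$, define a complete embedded minimal
surface of genus~$k$. For $k=2$, the substitution $w\mapsto-w$ identifies
the punctured curve with $C\sminus\{P_{\pm1},P_\infty\}$ and the Gauss map
with $-c/g'$. Hence, Proposition~\ref{C.weights} applies to this embedded
surface.
\qed

\begin{remark}
Genus two is exceptional in the Costa--Hoffman--Meeks series. The
function~$w$ has degree $k+2$, and its fiber over a value other than~$0$
and~$\infty$ has at most two multiple points, both double. For $k\ne2$,
such a fiber always contains a simple point, and $\nu=2-1/k$.
\end{remark}

\section{Further applications}\label{S.applications}

\subsection{Coverings}\label{coverings}
Following Miyaoka and Sato~\cite{MS}, one can change the topology of an
example by passing to a covering.

\begin{theorem}\label{th.covers}
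There are algebraic minimal surfaces with $D=2$ and $\nu=8/3$ of every
genus $G\ge0$, and algebraic minimal surfaces with $\nu=3$ of every genus
$G\ge2$.
\end{theorem}

\begin{proof}
The composition of an algebraic minimal surface $M\to\R^3$ with a finite
connected unramified covering $M'\to M$ is again an algebraic minimal
surface, and the multiplicities~$m(a)$ do not change. For the first
statement, use the surface of Theorem~\ref{th.main} and the covering
$y^{2G+1}=t(t-\sqrt3)$. It has genus~$G$ and is ramified over ends only.
For the second statement, use the surface of
Theorem~\ref{th.three}\eqref{three.embedded} and a connected unramified
covering of~$C$ of degree $G-1$.
\end{proof}

\begin{remark}
In the definition of~$m(a)$ we only consider points of~$M$, where the Gauss
map is defined. One could also take the ends into account when $a$ is not
omitted. This has no effect on the surfaces of Theorems~\ref{th.main}
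and~\ref{th.three}\eqref{three.onto}. The weight~$3$ is also attained under
this stricter convention, by an immersed surface of genus~$4$. Indeed, on a
double covering of~$C$ ramified exactly at~$P_{\pm1}$, all zeros of~$g'$
are double, including the ends.
\end{remark}

\subsection{Open problems}\label{problems}
The supremum of~$\nu$ lies in $[8/3,3]$ in genus zero and in $[3,4]$ in
general. We know neither a surface of genus zero with $\nu>8/3$ nor any
algebraic minimal surface with $\nu>3$. By Propositions~\ref{criterion}
and~\ref{tree.data}, a marked tree with at least four edges whose pair is
positive would improve the weight $8/3$ for surfaces with two omitted
values. We have not found such a tree.

\begin{thebibliography}{99}

\bibitem{Fujimoto1}
H.~Fujimoto,
\emph{On the number of exceptional values of the Gauss maps of minimal
surfaces},
J. Math. Soc. Japan \textbf{40} (1988), 235--247.

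\bibitem{Fujimoto2}
H.~Fujimoto,
\emph{On the Gauss curvature of minimal surfaces},
J. Math. Soc. Japan \textbf{44} (1992), 427--439.

\bibitem{Goursat}
\'E.~Goursat,
\emph{Sur un mode de transformation des surfaces minima},
Acta Math. \textbf{11} (1887--88), 135--186.

\bibitem{HM}
D.~Hoffman, W.~H.~Meeks III,
\emph{Embedded minimal surfaces of finite topology},
Ann. of Math. (2) \textbf{131} (1990), 1--34.

\bibitem{Karcher}
H.~Karcher,
\emph{Construction of minimal surfaces},
Surveys in Geometry, University of Tokyo, 1989, 1--96.

\bibitem{Kawakami}
Y.~Kawakami,
\emph{On the totally ramified value number of the Gauss map of minimal
surfaces},
Proc. Japan Acad. Ser. A Math. Sci. \textbf{82} (2006), 1--3.

\bibitem{KKM}
Y.~Kawakami, R.~Kobayashi, R.~Miyaoka,
\emph{The Gauss map of pseudo-algebraic minimal surfaces},
Forum Math. \textbf{20} (2008), 1055--1069.

\bibitem{KW}
Y.~Kawakami, M.~Watanabe,
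\emph{The Gauss images of complete minimal surfaces of genus zero of finite
total curvature},
J. Geom. Anal. \textbf{34} (2024).

\bibitem{LZ}
S.~K.~Lando, A.~K.~Zvonkin,
\emph{Graphs on surfaces and their applications},
Encyclopaedia Math. Sci., vol.~141, Springer, Berlin, 2004.

\bibitem{LR}
F.~J.~L\'opez, A.~Ros,
\emph{On embedded complete minimal surfaces of genus zero},
J. Differential Geom. \textbf{33} (1991), 293--300.

\bibitem{MS}
R.~Miyaoka, K.~Sato,
\emph{On complete minimal surfaces whose Gauss map misses two directions},
Arch. Math. (Basel) \textbf{63} (1994), 565--576.

\bibitem{Osserman}
R.~Osserman,
\emph{Global properties of minimal surfaces in $E^3$ and $E^n$},
Ann. of Math. (2) \textbf{80} (1964), 340--364.

\bibitem{Osserman.book}
R.~Osserman,
\emph{A survey of minimal surfaces},
2nd ed., Dover, New York, 1986.

\end{thebibliography}

\end{document}
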